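\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathbf E}
\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Poisson statistics for matrix addition at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
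\maketitle

\begin{abstract}
We find the microscopic limit of the $\beta$--sum of two $N\times N$ matrices with general prescribed spectra, as $N\to\infty$ and $\beta N\to2\gamma$. At each fixed energy the limit is a Poisson process, as predicted by Benaych-Georges, Cuenca, and Gorin. The result covers every $\gamma>0$ under a non-clustering condition on the spectra. If $\gamma>1$ and the limiting spectral measures have no atoms, this condition is void. Since the $\beta$--sum is only known to exist as a generalized function, the convergence is stated for the joint moments of local observables. It implies convergence in distribution whenever the sum is a probability measure. The proof rests on an exact formula, which expresses weighted correlation functions through finitely many variables of the Bessel generating function, and on bounds for Bessel functions at frequencies of order $N$.
\end{abstract}

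\tableofcontents

\section{Introduction}

\subsection{Overview}

The spectrum of a large random matrix can be examined on two scales. On the global scale one asks for the limit of the empirical measure and for the fluctuations around it. On the microscopic scale individual eigenvalues stay visible, and the answer is expected to be universal. This paper treats the microscopic scale for sums of matrices at high temperature, that is, when the inverse temperature $\beta=2\theta$ and the size $N$ satisfy $\theta N\to\gamma\in(0,\infty)$.

Addition of matrices for general $\beta$ is defined by multiplying multivariate Bessel functions \cite{GM,BCG}, and its global behavior is by now well understood. Benaych-Georges, Cuenca, and Gorin \cite{BCG} proved a Law of Large Numbers, whose limit is the $\gamma$--convolution $\boxplus_\gamma$; see also \cite{MP}, and \cite{Y,CX} for other regimes. Mergny \cite{M} showed that $\boxplus_\gamma$ preserves probability measures, and Xu \cite{X} proved a Central Limit Theorem.

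On the microscopic scale, \cite[Remark 1.7]{BCG} predicts a Poisson process. Such limits are known for $\beta$--ensembles and other Gibbs measures \cite{KS,AD,BP,NT,L}, where one can work with an explicit density, a banded matrix, or a diffusion. For sums at $\beta=1,2$, local laws \cite{BES} and bulk universality \cite{CL} are proved using Haar distributed matrices. A general $\beta$--sum offers none of these structures. The local result closest to our setting is the edge limit of \cite{KX}, which concerns sums of Gaussian and Laguerre ensembles at fixed $\beta$.

We show that the microscopic limit can be read off from the Bessel generating function alone. Our results are as follows.
\begin{itemize}
\item Theorem \ref{thm:criterion} derives Poisson statistics from the decay of the Bessel generating function along finitely many imaginary directions.
\item Theorem \ref{thm:decay} establishes this decay for Bessel functions with general deterministic labels.
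\item Together they give the predicted Poisson limit for $\beta$--sums, Theorem \ref{thm:main}.
\item They also give Poisson convergence in distribution for Dyson Brownian motion with arbitrary bounded initial data, for Laguerre perturbations, and for corners, Theorems \ref{thm:GL} and \ref{thm:corners}.
\end{itemize}

\subsection{Local statistics of the sum}

Throughout, $\theta$ depends on $N$ and $\theta N\to\gamma>0$. We write $B_\ba(x)$ for the multivariate Bessel function with parameter $\theta$. For $\ba,\bb\in\R^N$, the sum $\bc=\ba+_\theta\bb$ is defined by
\begin{equation}\label{eq:sum}
\E\,B_\bc(x)=B_\ba(x)B_\bb(x),\qquad x\in\C^N.
\end{equation}
Here $\E$ is the pairing with a compactly supported symmetric generalized function of $\bc\in\R^N$, whose existence is known \cite{T}, \cite[Section 2.4]{BCG}. It is conjectured to be a probability measure \cite[Conjecture 1.3]{BCG}. This is open \cite{RV2}, so limit theorems for \eqref{eq:sum} are formulated through moments, as in \cite{BCG,X}.

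We need observables which resolve single eigenvalues. For $z\in\C\setminus\R$ let $\sigma=\pm1$ be the sign of $\im z$. For $\bc\in\R^N$, and for a probability measure $\lambda$ with finite logarithmic moment, set
\begin{gather*}
F_\bc(z)=\prod_{j=1}^N\bigl(-\ii\sigma(z-c_j)\bigr)^{-\theta},\\
F_\lambda(z)=\exp\Bigl(-\gamma\int\ln\bigl(-\ii\sigma(z-t)\bigr)\lambda(dt)\Bigr),\qquad G_\lambda(z)=\int\frac{\lambda(dt)}{z-t},
\end{gather*}
with principal branches. Thus $F_\bc$ is a small negative power of the characteristic polynomial. For $0\le m\le k$ put
\begin{equation}\label{eq:Psi}
\Psi^m_\bc(z_1,\dots,z_k)=\prod_{l=1}^kF_\bc(z_l)\cdot\frac1{N^m}\sum_{\substack{j_1,\dots,j_m\\ \text{distinct}}}\ \prod_{l=1}^m\frac1{z_l-c_{j_l}}.
\end{equation}
Without the first factor, $\E\Psi^m_\bc$ would be the Stieltjes transform of the $m$--point correlation function. That factor turns out to be asymptotically constant.

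\begin{definition}\label{def:regular}
Let $\mu$ be a probability measure and let $\alpha\in[0,1]$. A sequence $\ba=\ba(N)\in\R^N$ has \emph{type $(\mu,\alpha)$} if all its entries lie in a fixed segment $[-R,R]$, the measures $\frac1N\sum_j\delta_{a_j}$ converge weakly to $\mu$, and for some constant $C$
\begin{equation}\label{eq:pairs}
\#\{(i,j):|a_i-a_j|\le\eta\}\le CN^2\eta^\alpha\qquad\text{for all $N$ and all }\eta\ge1/N.
\end{equation}
We denote by $m_\mu\ge0$ the largest mass of an atom of $\mu$.
\end{definition}

For $\alpha=0$ the condition \eqref{eq:pairs} always holds. The quantiles of a compactly supported measure with bounded density have $\alpha=1$.

\begin{thm}\label{thm:main}
Let $\ba$ and $\bb$ have types $(\mu,\alpha)$ and $(\nu,\alpha')$, where
\begin{equation}\label{eq:hyp}
\gamma(1-m_\mu-m_\nu)+\frac{\alpha+\alpha'}2>1.
\end{equation}
Let $\bc=\ba+_\theta\bb$ and $\lambda=\mu\boxplus_\gamma\nu$. Then $G_\lambda$ extends continuously to each closed half-plane, $\lambda$ has a continuous density $\rho$, and the following statements hold as $N\to\infty$.
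\begin{enumerate}[label=\textup{(\arabic*)}]
\item For fixed $0\le m\le k$ and $L\ge1$, uniformly in $|z_l|\le L$, $|\im z_l|\ge\frac1{LN}$,
\[
\E\,\Psi^m_\bc(z_1,\dots,z_k)=\prod_{l=1}^kF_\lambda(z_l)\prod_{l=1}^mG_\lambda(z_l)+o(1).
\]
\item Fix $E\in\R$. Let $\xi_j=N(c_j-E)$ and let $\Xi$ be the Poisson process on $\R$ of intensity $\rho(E)$. For $\zeta\in\C\setminus\R$ define
\begin{gather*}
U_N(\zeta)=\frac{F_\bc(E+\zeta/N)}{F_\lambda(E+\zeta/N)},\qquad S_N(\zeta)=\sum_{j=1}^N\frac1{\zeta-\xi_j},\\
S(\zeta)=\re G_\lambda(E+\ii0)+\lim_{A\to\infty}\sum_{\xi\in\Xi,\ |\xi|\le A}\frac1{\zeta-\xi}.
\end{gather*}
Then all joint moments of the values of the pair of functions $(U_N,U_NS_N)$ converge to those of $(1,S)$.
\item Along any sequence of $N$ for which the law of $\bc$ is a probability measure, the point process $\sum_j\delta_{\xi_j}$ converges in distribution to $\Xi$.
\end{enumerate}
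\end{thm}

Part (1) is a local law together with asymptotic independence, both valid down to the scale of the spacing between eigenvalues. No averaging over $E$ is involved. Two cases of \eqref{eq:hyp} should be pointed out.
\begin{itemize}
\item If $\alpha=\alpha'=1$, then \eqref{eq:hyp} holds for every $\gamma>0$. This includes $a_j=b_j=j/N$. For these inputs the sum at $\theta=0$ lives on the lattice $\frac1N\mathbb Z$, so an arbitrarily small $\gamma>0$ changes the local picture completely.
\item If $\gamma>1$ and $\mu,\nu$ have no atoms, then \eqref{eq:hyp} holds with $\alpha=\alpha'=0$. Only boundedness and weak convergence are required, and $\mu,\nu$ may be singular.
\end{itemize}
Some hypothesis is needed, since $\ba+_\theta\mathbf 0=\ba$ is deterministic.

\subsection{Poisson limits through Bessel generating functions}

The global results of \cite{BCG,X} use the Taylor expansion of $\E B_\bc(x)$ at the origin. To see distances of order $1/N$ one must instead take $x$ imaginary and of order $N$. Inverting the Dunkl transform in all $N$ variables at such frequencies appears hopeless. The weight in \eqref{eq:Psi} is chosen to avoid this: we show that $\E\Psi^m_\bc(z_1,\dots,z_k)$ is an integral of $\E B_\bc$ over only $k$ of its variables.

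It is essential to allow the $z_l$ in both half-planes, because the local correlations show up in the interaction between $z$ and $\bar z$. For $\beta=2$, formulas of this kind involve integrals over non-compact groups \cite{FS}. We obtain ours for general $\beta$ by running a sequence of rank one additions backwards.

It then remains to bound $B_\ba$ in $k$ variables. For $k=1$ this is done by the Plancherel theorem. We add variables one at a time using the rank one product formula, a strategy which Cuenca \cite{C} used at fixed $\beta$ and in a different scaling. The new point is that at high temperature the product formula is a small perturbation of the identity in a weighted $L^2$ space, up to frequencies slightly larger than $N$.

\subsection{What is not proved}

We do not prove the positivity conjecture. Parts (1) and (2) of Theorem \ref{thm:main} do not depend on it, and neither do Theorems \ref{thm:GL} and \ref{thm:corners}. For general $\ba,\bb$, we can remove the weight $U_N$ only under positivity, which is the content of part (3). We also say nothing about inputs violating \eqref{eq:hyp}, such as two projections of rank $N/2$.

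\section{Bessel functions}

For a real tuple $x$ we write
\begin{gather*}
\|x\|=\sum_i|x_i|,\qquad \underline x=\min_i|x_i|,\qquad \br x=\prod_i(1+x_i^2)^{1/2},\\
\Pi(x)=\prod_i|x_i|,\qquad \Delta(x)=\prod_{i<j}|x_i-x_j|.
\end{gather*}
We call $x$ \emph{regular} if $\Pi(x)\Delta(x)\ne0$. The symbol $\E$ is reserved for the law of $\bc$, and $\EE$ denotes expectation over auxiliary random variables. Dirichlet distributions are denoted by $\Dir$. In asymptotic statements the number $k$ of variables is fixed, $N$ is large, and constants $C$ do not depend on $N$. A \emph{cube} is a translate of $[0,1]^k$ by an integer vector.

\subsection{Basic properties}

We use the following standard facts; see \cite{O,GK} and \cite[Section 2.2]{BCG}.
\begin{enumerate}[label=(B\arabic*)]
\item $B_u(x)$ is entire in $(u,x)$ and is symmetric in $u$ and in $x$. It satisfies $B_u(0)=1$, $B_u(x)=B_x(u)$, and $B_{tu}(x)=B_u(tx)$.
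\item The Dunkl operators $\D_j=\frac{\partial}{\partial c_j}+\theta\sum_{i\ne j}\frac{1}{c_j-c_i}(1-s_{ij})$, where $s_{ij}$ swaps $c_i$ and $c_j$, commute. For a symmetric polynomial $P$ one has $P(\D_1,\dots,\D_N)B_\bc(x)=P(x)B_\bc(x)$.
\item Let $u\in\R^n$, let $\omega\sim\Dir(\theta,\dots,\theta)$, and let $u'$ be the tuple of roots of $\sum_j\omega_j\prod_{i\ne j}(\zeta-u_i)$. Then
\[
B_u(x_1,\dots,x_n)=\EE\bigl[B_{u'}(x_1,\dots,x_{n-1})\,e^{x_n\,\omega\cdot u}\bigr].
\]
\end{enumerate}
Property (B3) is the definition of $B_u$ through the $\theta$--corners process, with the transition $u\to u'$ written as in \cite{An}. Iterating it gives
\begin{equation}\label{eq:laplace}
B_u(x)=\EE\,e^{x\cdot d},\qquad \min u\le d_j\le\max u,\qquad \textstyle\sum_jd_j=\sum_ju_j,
\end{equation}
for a random vector $d$. For $\bc\in\R^N$, $k\le N$, and $x\in\R^k$ we set
\[
g_\bc(x)=B_\bc(-\ii x_1,\dots,-\ii x_k,0,\dots,0),
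\]
using the same letter for all $k$. By \eqref{eq:laplace}, if $\bc\in[-R,R]^N$, then $g_\bc$ is the Fourier transform of a probability measure on $[-R,R]^k$.

\subsection{Rank one additions}

The next lemma is the continuous form of the Pieri rule; compare \cite{FR,C}. We include a proof because we need it for all signs of $y_j$ and $r$.

\begin{lemma}\label{lem:product}
Let $y\in\R^N$, $r\in\R$, and $\omega\sim\Dir(\theta,\dots,\theta)$. Let $x$ be the spectrum of $\diag(y)+r\sqrt\omega\sqrt\omega^{\,T}$. Then
\[
B_u(y)\,B_u(r,0,\dots,0)=\EE\,B_u(x),\qquad u\in\C^N.
\]
\end{lemma}

\begin{proof}
By (B1) it suffices to take $r>0$ and $u\in(-\infty,0)^N$. We compute the limit of
\[
I_A=\frac{\Gamma(\theta)A^{N\theta}}{\Gamma((N+1)\theta)}\,B_{(u,0)}(y,A),\qquad A\to+\infty,
\]
in two ways. First apply (B3) with the label $(u,0)$. The factor $\exp(A\sum_{j\le N}\omega_ju_j)$ localizes the integral at $\omega_1=\dots=\omega_N=0$, where the roots are $u$. Rescaling $\omega_j$ by $A$ gives $I_A\to B_u(y)\prod_j(-u_j)^{-\theta}$.

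Next apply (B3) with the label $(y,A)$. With $t_j=\omega_j(A-y_j)$, the equation for the roots reads $1=\sum_jt_j/(\zeta-y_j)$. So the roots form the spectrum $x(t)$ of $\diag(y)+\sqrt t\sqrt t^{\,T}$. By \eqref{eq:laplace}, $B_{x(t)}(u)\le Ce^{-\underline u\sum t_j}$. The event $\omega_{N+1}<1/2$ therefore contributes an exponentially small amount, and dominated convergence applies on its complement. Comparing the two limits, we get
\[
B_u(y)\prod_j(-u_j)^{-\theta}=\int_{\R_+^N}B_u(x(t))\prod_j\frac{t_j^{\theta-1}dt_j}{\Gamma(\theta)}.
\]
Replace each $u_j$ by $u_j-s$, $s>0$, and use \eqref{eq:laplace}:
\[
\int_{\R_+^N}e^{-s\sum t_j}\bigl[B_u(y)e^{t\cdot u}-B_u(x(t))\bigr]\prod_jt_j^{\theta-1}dt_j=0.
\]
Now write $t=r\omega$ with $r=\sum t_j$. Since $\EE e^{r\omega\cdot u}=B_u(r,0,\dots,0)$, the lemma follows from uniqueness of the Laplace transform in $r$.
\end{proof}

Put $\kappa_k=\theta(N-k+1)$, so that $\kappa_k\to\gamma$. For $k\ge2$, $y\in\R^{k-1}$, and $r\in\R$, take
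\begin{equation}\label{eq:step}
\begin{gathered}
w=(w_0,\dots,w_{k-1})\sim\Dir(\kappa_k,\theta,\dots,\theta),\\
x=\text{spectrum of }\diag(0,y)+r\sqrt w\sqrt w^{\,T}.
\end{gathered}
\end{equation}
Equivalently, with $y_0=0$, the tuple $x\in\R^k$ is determined by
\begin{equation}\label{eq:phi}
\phi(\zeta):=\frac{\prod_{i=1}^k(\zeta-x_i)}{\zeta\prod_{j=1}^{k-1}(\zeta-y_j)}=1-\sum_{j=0}^{k-1}\frac{rw_j}{\zeta-y_j}.
\end{equation}
Apply Lemma \ref{lem:product} to $y$ padded with zeros and merge the weights of the zeros into $w_0$. This gives
\begin{equation}\label{eq:product}
g_\bc(y)\,g_\bc(r)=\EE\,g_\bc(x).
\end{equation}

\begin{lemma}\label{lem:geometry}
In \eqref{eq:step} let $x'=(y,r)$. Then $\|x\|\le\|x'\|$ and $\br{x'}\le\sqrt2\,w_0^{-1}\br x$. If both tuples are sorted, then $\max_i|x_i-x_i'|\le|r|\sqrt{1-w_0}$.
\end{lemma}

\begin{proof}
The first claim is the triangle inequality for the trace norm. The last one is Weyl's inequality, since the matrix in \eqref{eq:step} differs from $\diag(r,y)$ by an operator of norm $|r|\sqrt{1-w_0}$. For the second claim, \eqref{eq:phi} at $\zeta=\ii$ gives $\br x=\br y\,|1-rh|$, where $h=\sum_jw_j/(\ii-y_j)$. Here $|h|\le1$ and $|\im h|\ge w_0$. Hence $|1-rh|\ge|r|w_0$, and also $|1-rh|\ge|\im(\bar h(1-rh))|\ge w_0$.
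\end{proof}

\subsection{One variable and the Markov--Krein transform}

For $z\in\C\setminus\R$ set $e_z(r)=e^{\ii zr}\mathbf 1_{\sigma r>0}$. Write each factor of $F_\bc$ as a Gamma integral and use $g_\bc(r)=\EE e^{-\ii r\,\omega\cdot\bc}$. We obtain
\begin{equation}\label{eq:rankone}
F_\bc(z)=\EE\bigl(-\ii\sigma(z-\omega\cdot\bc)\bigr)^{-\theta N}=\int_\R e_z(r)\,g_\bc(r)\,\frac{|r|^{\theta N-1}dr}{\Gamma(\theta N)}.
\end{equation}
For a probability measure $\lambda$ with finite logarithmic moment there is a unique probability measure $\mathcal M_\gamma\lambda$, its Markov--Krein transform, such that $F_\lambda(z)=\int(-\ii\sigma(z-t))^{-\gamma}\mathcal M_\gamma\lambda(dt)$; see \cite{FF}. With $f_\lambda(r)=\int e^{-\ii rt}\mathcal M_\gamma\lambda(dt)$ we have
\begin{equation}\label{eq:limitF}
F_\lambda(z)=\int_\R e_z(r)f_\lambda(r)\frac{|r|^{\gamma-1}dr}{\Gamma(\gamma)},\qquad F_\lambda'=-\gamma F_\lambda G_\lambda.
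\end{equation}
By the main theorem of \cite{M}, for any two such measures $\mu,\nu$ there is a unique probability measure $\mu\boxplus_\gamma\nu$ with finite logarithmic moment and $f_{\mu\boxplus_\gamma\nu}=f_\mu f_\nu$. This is the $\gamma$--convolution of \cite{BCG,MP}.

The following limit at bounded frequencies is essentially known \cite{MP,BCG,Z}.

\begin{lemma}\label{lem:pointwise}
If $\ba$ has type $(\mu,\alpha)$, then $g_\ba(x)\to\prod_lf_\mu(x_l)$ for each $x\in\R^k$.
\end{lemma}

\begin{proof}
We have $F_\ba\to F_\mu$. By \eqref{eq:rankone}, every limit point of the law of $\omega\cdot\ba$ equals $\mathcal M_\gamma\mu$, which settles $k=1$. By \eqref{eq:product} and Lemma \ref{lem:geometry}, $|g_\ba(y,r)-g_\ba(y)g_\ba(r)|\le kR|r|\,\EE\sqrt{1-w_0}\to0$. Use induction on $k$.
\end{proof}

\section{Statements of the Main Results}

For a function $g$ on $\R^k$ and numbers $s,M\ge0$, define
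\[
g^*(x)=\sup_{h\in[-1,1]^k}|g(x+h)|,\qquad W_{s,M}(x)=\br x^s\Bigl(1+\frac{\|x\|}N\Bigr)^{-M}.
\]
The second factor of $W_{s,M}$ discounts the frequencies much larger than $N$.

\subsection{A criterion for Poisson statistics}

For each $N$, let the law of $\bc\in\R^N$ be either a probability measure or a compactly supported symmetric generalized function with $\E1=1$.

\begin{definition}\label{def:appropriate}
The sequence of laws is \emph{Poisson--appropriate with limit $\lambda$} if for every $k$ the functions $g^N(x)=\E g_\bc(x)$, $x\in\R^k$, satisfy:
\begin{enumerate}[label=(\alph*)]
\item $|g^N|\le1$, and $g^N(x)\to\prod_lf_\lambda(x_l)$ for each $x$;
\item for some $s>\gamma$ and $M\ge0$, which may depend on $k$, $\ \limsup_N\int_{\R^k}(g^N)^*\,W_{s,M}\,dx<\infty$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:criterion}
For a Poisson--appropriate sequence with limit $\lambda$, all the conclusions of Theorem \ref{thm:main} hold.
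\end{thm}

Condition (a) plays the role of the LLN--appropriateness of \cite{BCG}, and (b) is the only input from small scales. The proof is given in Sections \ref{sec:formula} and \ref{sec:poisson}.

\subsection{Decay of Bessel functions}

For a sequence $\ba$ of type $(\mu,\alpha)$ put
\[
s(\ba)=\gamma(1-m_\mu)-\frac{1-\alpha}2.
\]

\begin{thm}\label{thm:decay}
Let $0\le s<s(\ba)$. For every $k$ there is $M$ such that
\[
\limsup_{N\to\infty}\int_{\R^k}\bigl(g_\ba^*\,W_{s,M}\bigr)^2dx<\infty.
\]
\end{thm}

The exponent $s$ does not deteriorate as $k$ grows. This is what gives access to the correlation functions of all orders. The proof is in Section \ref{sec:decay}.

\section{Applications}

\subsection{General sums}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:sum}, $g^N=g_\ba g_\bb$. Lemma \ref{lem:pointwise} gives condition (a) with $\lambda=\mu\boxplus_\gamma\nu$. The hypothesis \eqref{eq:hyp} says that $s(\ba)+s(\bb)>\gamma$. Each summand is at most $\gamma$, so each is positive. Choose $0\le s<s(\ba)$ and $0\le s'<s(\bb)$ with $s+s'>\gamma$. Then
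\[
(g^N)^*\,W_{s+s',M+M'}\le(g_\ba^*W_{s,M})(g_\bb^*W_{s',M'}),
\]
and (b) follows from Theorem \ref{thm:decay} and the Cauchy--Schwarz inequality. Apply Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Gaussian and Laguerre perturbations}

In the remaining applications $\bc$ is a genuine random vector. We say that a random $N$--tuple \emph{has Poisson statistics with limit $\lambda$} if $\lambda$ has a continuous density $\rho$ and, for every $E\in\R$, the process $\sum_j\delta_{N(c_j-E)}$ converges in distribution to the Poisson process of intensity $\rho(E)$.

Let $\nu^G_t$ and $\nu^L_p$ be the high temperature Gaussian and Laguerre laws of \cite[Section 4.3]{BCG}. Their Markov--Krein transforms are the normal and Gamma distributions, so that $f_{\nu^G_t}(r)=e^{-tr^2/2}$ and $f_{\nu^L_p}(r)=(1+\ii r)^{-p}$.

\begin{thm}\label{thm:GL}
Let $\ba$ have type $(\mu,\alpha)$.
\begin{enumerate}[label=\textup{(\roman*)}]
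\item Let $\bc$ be the value at a fixed time $t>0$ of the Dyson Brownian motion
\[
dc_j=d\mathsf B_j+\theta\sum_{i\ne j}\frac{dt}{c_j-c_i}
\]
started from $\ba$. Then $\bc$ has Poisson statistics with limit $\mu\boxplus_\gamma\nu^G_t$. There is no restriction on $\gamma$, $\mu$, or $\alpha$.
\item Let $\bc$ be obtained from $\ba$ by $n$ independent steps of Lemma \ref{lem:product}, each with a $\mathrm{Gamma}(\theta N)$ distributed $r$. Suppose that $\theta n\to p$, $s(\ba)>0$, and $p>\gamma-s(\ba)+\frac12$. Then $\bc$ has Poisson statistics with limit $\mu\boxplus_\gamma\nu^L_p$.
\end{enumerate}
\end{thm}

\begin{proof}
In (i) the process is the radial Dunkl process, and $g^N(x)=g_\ba(x)\prod_le^{-tx_l^2/2}$ by \cite{RV1}. Condition (b) follows from $|g_\ba|\le1$. In (ii), Lemma \ref{lem:product} gives $g^N(x)=g_\ba(x)\prod_l(1+\ii x_l)^{-\theta n}$. For $s'<p-\frac12$ the function $\br x^{s'-\theta n}$ is bounded in $L^2$, so (b) follows from Theorem \ref{thm:decay} and the Cauchy--Schwarz inequality. In both cases Lemma \ref{lem:pointwise} gives (a).
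\end{proof}

\subsection{Corners}

Fix $\tau>1$. Let $\bc$ be the row of length $N'=\lfloor N/\tau\rfloor$ of the $\theta$--corners process with top row $\ba$. By \cite[Sections 3.4 and 4.5]{BCG}, its empirical measure converges to a probability measure $\mu^{\tau,\gamma}$ with $\mathcal M_{\gamma/\tau}\mu^{\tau,\gamma}=\mathcal M_\gamma\mu$.

\begin{thm}\label{thm:corners}
If $s(\ba)>\frac\gamma\tau+\frac12$, then the $N'$--tuple $\bc$ has Poisson statistics with limit $\mu^{\tau,\gamma}$.
\end{thm}

\begin{proof}
We use Theorem \ref{thm:criterion} with $N'$ and $\gamma/\tau$ in place of $N$ and $\gamma$. By (B3), $\E g_\bc(x)=g_\ba(x)$ for $k\le N'$, so (a) holds. Choose $s>\gamma/\tau$ and $s'$ with $s+\frac12<s'<s(\ba)$. Then $g_\ba^*W_{s,M}$ is the product of $g_\ba^*W_{s',M}$ and $\br x^{s-s'}$. Both are bounded in $L^2$, which gives (b).
\end{proof}

\section{From Bessel functions to correlation functions}\label{sec:formula}

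In this section we extend \eqref{eq:rankone} to the observables $\Psi^m_\bc$. The reference measure on $\R^k$ is
\[
\mm_k(dx)=Z_k\,\Pi(x)^{\kappa_k-1}\Delta(x)^{2\theta}dx,\qquad Z_k=\prod_{j=1}^k\frac{\Gamma(1+\theta)}{\Gamma(1+j\theta)\Gamma(\kappa_j)}.
\]
Note that $\mm_1$ is the measure in \eqref{eq:rankone} and that $Z_k\to\Gamma(\gamma)^{-k}$.

\subsection{Reversing a rank one addition}

Let $x\in\R^k$ be regular, $k\ge2$. Take $v_1,\dots,v_k>0$ with $\sum v_i=1$ and $v\cdot x\ne0$. Define $q$, $y$, $r$, $w_0$ by
\begin{equation}\label{eq:reverse}
q_i=\frac{v_ix_i}{v\cdot x},\qquad \sum_{i=1}^k\frac{q_i}{\zeta-x_i}=\frac{\prod_{j=1}^{k-1}(\zeta-y_j)}{\prod_{i=1}^k(\zeta-x_i)},\qquad r=\sum_iq_ix_i,\qquad w_0=\frac{v\cdot x}r.
\end{equation}
Equip the simplex of all $v$ with the measure
\[
\Lambda_x(dv)=\frac{\Pi(x)^\theta}{|v\cdot x|^{k\theta}}\,\Dir(\theta,\dots,\theta)(dv).
\]

\begin{prop}\label{prop:reverse}
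Up to null sets and reordering, \eqref{eq:step} and \eqref{eq:reverse} parameterize the same set of quadruples $(y,r,w_0,x)$. On this set $\Pi(x)=w_0|r|\Pi(y)$. If $H(y,r,w_0,x)\ge0$ is symmetric in $y$ and in $x$, then
\[
\iint\EE[H]\ \mm_{k-1}(dy)\,\mm_1(dr)=\iint H\ \Lambda_x(dv)\,\mm_k(dx).
\]
\end{prop}

\begin{proof}
We express both sides in the coordinates $(x,y)$, with $x$ and $y$ sorted. Write $t_j=rw_j$ and $\kappa=\kappa_k$.

First we match the domains. Consider a nonconstant real rational function which is finite at infinity. Its imaginary part has constant sign in the upper half-plane if and only if its poles are real and simple, with residues of one sign. This property is preserved by $\phi\mapsto1/\phi$. Let $\phi$ be the ratio in \eqref{eq:phi}, and let $q_i$ be defined by the second identity of \eqref{eq:reverse}. Then $\sum q_i=1$ and
\[
\frac1{\phi(\zeta)}=1+\sum_i\frac{q_ix_i}{\zeta-x_i}.
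\]
So all $t_j$ have one sign exactly when all $q_ix_i$ have one sign. Expanding at $\zeta=0$ and at $\zeta=\infty$ gives
\[
t_0=\frac{\prod_ix_i}{\prod_{j\ge1}y_j}=\Bigl(\sum_i\frac{q_i}{x_i}\Bigr)^{-1},\qquad \sum_jt_j=\sum_iq_ix_i.
\]
Hence $v_i=t_0q_i/x_i$ is a point of the simplex with $v\cdot x=t_0$. This proves the first two claims.

Now we match the densities. Let $P=\prod_{i}\prod_{j\ge1}|x_i-y_j|$. The $t_j$ and $q_i$ are residues, which gives their products. The Jacobians are Cauchy determinants, since $\partial t_j/\partial x_i=t_j/(x_i-y_j)$ and $\partial q_i/\partial y_j=q_i/(y_j-x_i)$. With $dq=dq_1\cdots dq_{k-1}$ we find
\[
\prod_{j\ge1}|t_j|=\frac P{\Pi(y)\Delta(y)^2},\quad dt=\frac{\Delta(x)\,dx}{\Pi(y)\Delta(y)},\quad \prod_i|q_i|=\frac P{\Delta(x)^2},\quad dq=\frac{\Delta(y)\,dy}{\Delta(x)}.
\]
The product of $\mm_1(dr)$ and the law of $w$ is $\frac{|t_0|^{\kappa-1}}{\Gamma(\kappa)}\prod_{j\ge1}\frac{|t_j|^{\theta-1}}{\Gamma(\theta)}\,dt$. Since $\kappa_{k-1}=\kappa+\theta$, the measure on the left-hand side is
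\[
\frac{(k-1)!\,Z_{k-1}}{\Gamma(\kappa)\Gamma(\theta)^{k-1}}\ \Pi(x)^{\kappa-1}P^{\theta-1}\Delta(x)\Delta(y)\,dx\,dy.
\]
On the right-hand side, $dv/\prod v_i=dq/\prod|q_i|$, because both equal $\prod_{i<k}d\ln(v_i/v_k)$. Therefore
\begin{equation}\label{eq:Lambdaq}
\Lambda_x=\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\prod_i|q_i|^{\theta-1}dq\qquad\text{on }\Bigl\{\sum q_i=1,\ \text{all $q_ix_i$ have one sign}\Bigr\}.
\end{equation}
This leads to the same density in $(x,y)$, with the constant $k!\,Z_k\Gamma(k\theta)/\Gamma(\theta)^k$. The two constants agree by the definition of $Z_k$.
\end{proof}

If $x$ has coordinates of both signs, the region in \eqref{eq:Lambdaq} is unbounded. We control this through $Q=\sum_i|q_i|$.

\begin{lemma}\label{lem:Lambda}
In \eqref{eq:reverse} we have
\begin{equation}\label{eq:Q}
\br y\le Q\br x,\qquad |r|\ge Q\,\underline x,\qquad \underline y\ge\underline x.
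\end{equation}
As $N\to\infty$, the image of $\Lambda_x$ in the coordinates $q$ converges weakly to the uniform probability measure on the $k$ basis vectors. Moreover, $\int_{Q>2}Q^{1-\eps}d\Lambda_x\le C_\eps\theta$ for each $\eps\in(0,1)$. Both statements are uniform in $x$.
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:reverse} at $\zeta=\ii$. The second holds because $|r|=\sum|q_ix_i|$. For the third, note that $\sum_iv_i/(1-\zeta/x_i)$ vanishes at each $y_j$ and is positive for real $|\zeta|<\underline x$.

By \eqref{eq:Lambdaq}, the image of $\Lambda_x$ depends only on the signs of the $x_i$, so we may compute it with $x_i=\pm1$. Then $Q=1/|v\cdot x|$ and $\Lambda_x=Q^{k\theta}\Dir(\theta,\dots,\theta)$. If all signs agree, $Q=1$. Otherwise $\frac12(1+v\cdot x)$ has a Beta distribution whose parameters are positive multiples of $\theta$, so the density of $v\cdot x$ on $[-\frac12,\frac12]$ is at most $C\theta$. This gives the integral bound. On $\{Q\le2\}$ we have $Q^{k\theta}\to1$ uniformly, and $\Dir(\theta,\dots,\theta)$ converges to the uniform measure on the vertices of the simplex.
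\end{proof}

\subsection{The integral formula}

\begin{lemma}\label{lem:dunkl}
For $k\le N$ we have
\[
\sum_{j_1<\dots<j_k}\D_{j_1}\cdots\D_{j_k}\Psi^0_\bc(z_1,\dots,z_k)=(\theta N)^k\,\Psi^k_\bc(z_1,\dots,z_k).
\]
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,N\}$ let $\Sigma_J=\sum_\ell\prod_{i\in J}(z_{\ell(i)}-c_i)^{-1}$, where $\ell$ runs over the injections $J\to\{1,\dots,k\}$. It suffices to show that $\D_j(\Psi^0_\bc\Sigma_J)=\theta\Psi^0_\bc\Sigma_{J\cup\{j\}}$ for $j\notin J$. The function $\Psi^0_\bc$ is symmetric in $\bc$, so
\[
\D_j(\Psi^0_\bc\Sigma_J)=\theta\Psi^0_\bc\Bigl(\Sigma_J\sum_{l=1}^k\frac1{z_l-c_j}+\sum_{i\in J}\frac{\Sigma_J-s_{ij}\Sigma_J}{c_j-c_i}\Bigr).
\]
We have $\frac1{c_j-c_i}\bigl(\frac1{z-c_i}-\frac1{z-c_j}\bigr)=-\frac1{(z-c_i)(z-c_j)}$. Thus the second sum cancels exactly those terms of the first in which $l\in\ell(J)$.
\end{proof}

For $0\le m\le k$ and $z=(z_1,\dots,z_k)$ we define symmetric functions $K^m_z$ of a regular $x\in\R^k$ recursively. Start from $K^0_{z_1}=e_{z_1}$ and set
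\begin{align}
K^m_z(x)&=\int K^m_{z_1,\dots,z_{k-1}}(y)\,e_{z_k}(r)\,\Lambda_x(dv),\qquad m<k,\ k\ge2,\label{eq:Krec}\\
K^k_z(x)&=K^0_z(x)\prod_{l=1}^k(-\ii x_l).\label{eq:Ktop}
\end{align}
Their counterparts for the ordinary Fourier transform are
\[
\bar K^m_z(x)=\frac1{k!}\sum_{\pi\in S_k}\prod_{l=1}^ke_{z_l}(x_{\pi(l)})\prod_{l=1}^m(-\ii x_{\pi(l)}).
\]

\begin{prop}\label{prop:kernel}
Fix $0\le m\le k$, $L\ge1$, and $\eps>0$, and let $\eta=\frac1{LN}$. For large $N$ the following holds, uniformly in $|z_l|\le L$, $|\im z_l|\ge\eta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|K^m_z(x)|\le C\br x\,(1+1/\underline x)^\eps\,e^{-\eta\|x\|/2}$.
\item $K^m_z-\bar K^m_z\to0$ uniformly on compact sets of regular points.
\item For every $\bc\in\R^N$,
\begin{equation}\label{eq:formula}
(\theta N)^m\,\Psi^m_\bc(z)=\int_{\R^k}K^m_z(x)\,g_\bc(x)\,\mm_k(dx).
\end{equation}
One may apply $\E$ under the integral sign.
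\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$. For $k=1$ we have $K^m_z=\bar K^m_z$, and (iii) is \eqref{eq:rankone} and its derivative in $z$.

(i) We have $\|x\|\le\|y\|+|r|$, and the mass of $\Lambda_x$ tends to $1$. Hence $|K^0_z(x)|\le Ce^{-\eta\|x\|}$, which also settles $m=k$. For $m<k$, the induction hypothesis and \eqref{eq:Q} bound the integrand of \eqref{eq:Krec} by
\[
C\br x\,(1+1/\underline x)^\eps e^{-\eta\|x\|/2}\cdot Qe^{-\eta Q\underline x/2}.
\]
On $\{Q\le2\}$ the last factor is at most $2$. We may assume $\eps<1$. Then $e^{-t}\le t^{-\eps}$ and Lemma \ref{lem:Lambda} give
\begin{equation}\label{eq:Qtail}
\int_{Q>2}Qe^{-\eta Q\underline x/2}\,d\Lambda_x\le C\theta N^\eps\,\underline x^{-\eps}.
\end{equation}
Since $\theta N^\eps\to0$, we get (i) with $2\eps$ in place of $\eps$. This suffices, as $\eps$ is arbitrary.

(ii) By \eqref{eq:Ktop} we may assume $m<k$. Let $x$ range over a compact set of regular points. By \eqref{eq:Qtail}, the region $Q>2$ contributes $o(1)$ to \eqref{eq:Krec}. On $\{Q\le2\}$ the integrand is bounded, so by Lemma \ref{lem:Lambda} only small neighborhoods of the basis vectors matter. When $q$ is close to the $i$th basis vector, $r$ is close to $x_i$ and $y$ is close to $x$ with $x_i$ removed. There we may replace $K^m$ by $\bar K^m$, by the induction hypothesis. The functions $\bar K^m$ and $e_{z_k}$ are equicontinuous near regular points, uniformly in $z$. Averaging over $i$ yields $\bar K^m_z(x)$.

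(iii) All the integrals converge absolutely by (i). For $m<k$, multiply \eqref{eq:formula} for $z_1,\dots,z_{k-1}$ by \eqref{eq:rankone} for $z_k$. Then use \eqref{eq:product} and Proposition \ref{prop:reverse}.

By (B1) and \eqref{eq:laplace}, each derivative of $g_\bc(x)$ of order $n$ in $\bc$ is at most $\|x\|^n$ in absolute value. So the integral in \eqref{eq:formula} converges in $C^\infty(\R^N)$ as a function of $\bc$. Dunkl operators and compactly supported generalized functions are continuous on this space and can be moved under the integral. The case $m=k$ now follows from the case $m=0$, Lemma \ref{lem:dunkl}, and (B2). If $\E$ is a probability measure, the last claim is Fubini's theorem.
\end{proof}

\section{Poisson limit at high temperature}\label{sec:poisson}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
{\bf Step 1: the limit measure.} Conditions (a) and (b) for $k=1$ and Fatou's lemma give $\int|f_\lambda(r)|\br r^\gamma dr<\infty$. By \eqref{eq:limitF}, $F_\lambda$ and $F'_\lambda$ extend continuously to each closed half-plane. For $0<t\le1$ we have $|F_\lambda(E\pm\ii t)|\ge|F_\lambda(E+\ii)|>0$. Hence $G_\lambda$ extends continuously as well. By Stieltjes inversion, $\lambda$ has the continuous density $\rho(E)=-\frac1\pi\im G_\lambda(E+\ii0)$.

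\medskip
{\bf Step 2: part (1).} Let $z$ depend on $N$ in an arbitrary way within the allowed range. By \eqref{eq:formula} and \eqref{eq:limitF}, we have to compare
\begin{align}
(\theta N)^m\,\E\Psi^m_\bc(z)&=\int K^m_z(x)\,g^N(x)\,\mm_k(dx),\label{eq:int1}\\
\gamma^m\prod_{l\le k}F_\lambda(z_l)\prod_{l\le m}G_\lambda(z_l)&=\int\bar K^m_z(x)\prod_lf_\lambda(x_l)\frac{|x_l|^{\gamma-1}dx_l}{\Gamma(\gamma)}.\label{eq:int2}
\end{align}
Take $s,M$ from (b) and $0<\eps<\frac13\min(\gamma,s-\gamma)$. We have $1+1/\underline x\le C\br x/\Pi(x)$ and $\Delta(x)^{2\theta}\le C\br x^\eps$. So Proposition \ref{prop:kernel}(i) gives
\begin{equation}\label{eq:dom}
|K^m_z(x)|\,\mm_k(dx)\le C\br x^{1+2\eps}\,\Pi(x)^{\kappa_k-1-\eps}\Bigl(1+\frac{\|x\|}N\Bigr)^{-M}dx.
\end{equation}
The integral of the right-hand side over a cube is at most $C\min W_{\gamma+2\eps,M}$, with the minimum taken over that cube. The maximum of $|g^N|$ on the cube is at most the minimum of $(g^N)^*$ there. Therefore, for an integer $A\ge1$, the complement of $[-A,A]^k$ contributes to \eqref{eq:int1} at most
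\[
CA^{-\eps}\int(g^N)^*W_{s,M}\,dx\le CA^{-\eps}.
\]
By Step 1, its contribution to \eqref{eq:int2} also tends to $0$ as $A\to\infty$, uniformly in $z$. On $[-A,A]^k$, the difference of the two integrands tends to $0$ almost everywhere, by (a) and Proposition \ref{prop:kernel}(ii). By \eqref{eq:dom} it is dominated by $C_A\Pi(x)^{\gamma/2-1}$. This proves (1).

\medskip
{\bf Step 3: part (2).} We need the limit of $\E\bigl[\prod_{l\le k}U_N(\zeta_l)\prod_{l\le m}S_N(\zeta_l)\bigr]$ for $0\le m\le k$. Suppose first that $\zeta_1,\dots,\zeta_m$ are distinct. For a nonempty $I\subset\{1,\dots,m\}$ we have
\begin{equation}\label{eq:partial}
\prod_{l\in I}\frac1{\zeta_l-\xi}=\sum_{l\in I}\frac{A_{I,l}}{\zeta_l-\xi},\qquad A_{I,l}=\prod_{l'\in I\setminus\{l\}}\frac1{\zeta_{l'}-\zeta_l}.
\end{equation}
Expand $\prod_{l\le m}S_N(\zeta_l)$ as a sum over $(j_1,\dots,j_m)$. Group the terms by the set partition $\pi$ of $\{1,\dots,m\}$ which records the coinciding indices, and apply \eqref{eq:partial} to each block. After multiplication by $\prod_{l\le k}F_\bc(E+\zeta_l/N)$, the result is a linear combination of observables \eqref{eq:Psi} with permuted arguments. Part (1) gives
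\begin{equation}\label{eq:moments}
\E\Bigl[\prod_{l\le k}U_N(\zeta_l)\prod_{l\le m}S_N(\zeta_l)\Bigr]\longrightarrow\sum_\pi\prod_{I\in\pi}\Bigl(\sum_{l\in I}A_{I,l}\,G_\lambda(E+\ii\sigma_l0)\Bigr),
\end{equation}
where $\sigma_l$ is the sign of $\im\zeta_l$.

The limit defining $S(\zeta)$ exists in every $L^p$, $p<\infty$. Since $\mathrm{p.v.}\int\frac{d\xi}{\zeta_l-\xi}=-\ii\pi\sigma_l$, the mean of $S(\zeta_l)$ is $G_\lambda(E+\ii\sigma_l0)$. For $|I|\ge2$, the joint cumulant of $S(\zeta_l)$, $l\in I$, is $\rho(E)\int\prod_{l\in I}(\zeta_l-\xi)^{-1}d\xi$. By \eqref{eq:partial} and $\sum_lA_{I,l}=0$, it equals the inner sum in \eqref{eq:moments}. Hence the right-hand side of \eqref{eq:moments} is the expectation of $\prod_{l\le m}S(\zeta_l)$.

The convergence is locally uniform where $\zeta_1,\dots,\zeta_m$ are distinct, and both sides are holomorphic. Cauchy's formula on small circles of different radii extends it to coinciding points.

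\medskip
{\bf Step 4: part (3).} We recover the point process from its Stieltjes transform; see \cite{AW} for a general discussion of this point of view. Now $\E$ is a true expectation. Complex conjugation of $U_N(\zeta)$ and $S_N(\zeta)$ replaces $\zeta$ by $\bar\zeta$. So (2) shows that $U_N(\zeta)\to1$ in $L^2$ and that $U_N(\zeta)S_N(\zeta)$ is bounded in $L^2$. It follows that $S_N(\zeta)-U_N(\zeta)S_N(\zeta)\to0$ in probability.

Let $h(\xi)=\im\sum_nt_n/(\zeta_n-\xi)$ be a finite sum with real $t_n$. By (2), the moments of $\im\sum_nt_nU_N(\zeta_n)S_N(\zeta_n)$ converge to those of $\sum_{\xi\in\Xi}h(\xi)$. The latter variable has finite exponential moments. Hence
\begin{equation}\label{eq:linear}
\sum_jh(\xi_j)\longrightarrow\sum_{\xi\in\Xi}h(\xi)\qquad\text{in distribution}.
\end{equation}
In particular, $\sum_j(1+\xi_j^2)^{-1}$ is tight. For a continuous compactly supported $\varphi$ and $\eps>0$, there is an $h$ of the above form with $|\varphi(\xi)-h(\xi)|\le\eps/(1+\xi^2)$: convolve $\varphi$ with a narrow Poisson kernel and take a Riemann sum. So \eqref{eq:linear} holds for $\varphi$ as well. This is equivalent to the convergence of the point processes \cite[Theorem 16.16]{K}.
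\end{proof}

\section{Bessel functions at high frequencies}\label{sec:decay}

In this section we prove Theorem \ref{thm:decay}. We fix $\ba$ of type $(\mu,\alpha)$ and $0\le s<s(\ba)$, and write $g=g_\ba$. Note that $s<\gamma$.

\subsection{One variable}

\begin{lemma}\label{lem:one}
$\limsup_N\int_\R|g(r)|^2W_{s,1}(r)^2dr<\infty$.
\end{lemma}

\begin{proof}
Let $G_\ba(z)=\frac1N\sum_j(z-a_j)^{-1}$, so that $F_\ba'=-\theta NF_\ba G_\ba$. Take $T\ge1$ and $\eta=1/T$. Differentiate \eqref{eq:rankone} and apply the Plancherel theorem on the line $\im z=\eta$:
\[
T^{2\theta N}\int_T^{2T}|g(r)|^2dr\le C\sup_{E}|F_\ba(E+\ii\eta)|^2\int_\R|G_\ba(E+\ii\eta)|^2dE.
\]
Fix $\eps>0$. By weak convergence there is $\ell\in(0,1)$ such that, for large $N$, each interval of length $2\ell$ contains at most $(m_\mu+\eps)N$ of the $a_j$. Hence $|F_\ba(E+\ii\eta)|\le CT^{\theta N(m_\mu+\eps)}$. Next,
\[
\eta\int_\R|G_\ba(E+\ii\eta)|^2dE=\frac1{N^2}\sum_{i,j}\frac{4\pi\eta^2}{(a_i-a_j)^2+4\eta^2}.
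\]
For $\eta\ge1/N$, a dyadic decomposition and \eqref{eq:pairs} bound this by $C\eta^\alpha$. The expression increases with $\eta$, so it is at most $C\eta^\alpha(1+T/N)$ in all cases. Altogether,
\[
\int_T^{2T}|g|^2W_{s,1}^2\,dr\le CT^{2s-2\theta N(1-m_\mu-\eps)+1-\alpha}.
\]
For small $\eps$ and large $N$ the exponent is negative and bounded away from zero. Sum over $T=1,2,4,\dots$ and use $|g(-r)|=|g(r)|\le1$.
\end{proof}

\subsection{Several variables}

Write $\|h\|_W$ for the norm of $hW$ in $L^2(\R^k)$. The following Bernstein-type inequality lets us discard thin sets, as in the Logvinenko--Sereda theorem.

\begin{lemma}\label{lem:bernstein}
For $W=W_{s,M}$ we have $\|g^*\|_W+\bigl\||\nabla g|^*\bigr\|_W\le C\|g\|_W$. Consequently,
\begin{equation}\label{eq:cubes}
\sum_{\text{cubes }\square}\ \max_\square\,(W|g|)^2\le C\|g\|_W^2.
\end{equation}
\end{lemma}

\begin{proof}
The spectrum of $g$ lies in $[-R,R]^k$, so $g=g*\psi$ for a Schwartz function $\psi$ independent of $N$. Hence $g^*+|\nabla g|^*\le C_n|g|*(1+\|\cdot\|)^{-n}$ for every $n$. Also $W(x)\le CW(x')(1+\|x-x'\|)^{ks+M}$, uniformly in $N$. Apply Young's inequality.
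\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By Lemma \ref{lem:bernstein} it suffices to bound $\|g\|_W$. We use induction on $k$, with Lemma \ref{lem:one} as the base. Let $k\ge2$ and suppose that the exponent $M'$ works in $k-1$ variables. Put
\[
\kappa=\kappa_k,\qquad \delta=\tfrac12\min(\gamma-s,1),\qquad T=N^{1+\delta/2}.
\]
For large $N$ we have $\kappa-s\ge\delta$. If $\|x\|>T$, then $\|x\|/N\ge\|x\|^{\delta/(2+\delta)}$. So we can fix $M\ge M'+1$ such that $W=W_{s,M}$ satisfies $\int_{\|x\|>T}W^2dx\le1$. In particular, $\|g\|_W$ is finite for each $N$, and it is enough to prove that
\begin{equation}\label{eq:absorb}
\|g\|_W\le C+o(1)\|g\|_W.
\end{equation}

{\bf Step 1: removing thin sets.} Let $\mathcal G$ be the set of $x'\in\R^k$ with $\|x'\|\le T$ for which all $|x_i'|$ and all $|x_i'-x_j'|$, $i\ne j$, are at least $1/N$. The last two conditions exclude volume at most $C/N$ from each cube. By \eqref{eq:cubes},
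\[
\|g\mathbf 1_{\mathcal G^c}\|_W\le1+CN^{-1/2}\|g\|_W.
\]

{\bf Step 2: small and large displacements.} For $x'=(y,r)\in\mathcal G$ let $x$ be as in \eqref{eq:step}, and let $\mathcal A$ be the event $w_0<1-N^{-6}$. Outside $\mathcal A$, Lemma \ref{lem:geometry} shows that the sorted tuples $x$ and $x'$ differ by at most $TN^{-3}\le1/N$. Thus \eqref{eq:product} gives
\begin{equation}\label{eq:split}
|g(x')|\le|g(y)g(r)|+\frac CN|\nabla g|^*(x')+\EE[\mathbf 1_{\mathcal A}]\,|g(x')|+\EE\bigl[|g(x)|\mathbf 1_{\mathcal A}\bigr].
\end{equation}
The density of $w_0$ is at most $C\theta\,w_0^{\kappa-1}(1-w_0)^{-1}$. Since $\kappa-s\ge\delta$,
\begin{equation}\label{eq:rare}
\EE[\mathbf 1_{\mathcal A}]\le\EE[w_0^{-s}\mathbf 1_{\mathcal A}]\le C\theta\ln N=o(1).
\end{equation}
We have $W(x')\le W_{s,M'}(y)W_{s,1}(r)$, so the first term of \eqref{eq:split} has bounded norm by the induction hypothesis. The next two terms have norm $o(1)\|g\|_W$, by Lemma \ref{lem:bernstein} and \eqref{eq:rare}. It remains to show that
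\[
J:=\int_{\mathcal G}W(x')^2\bigl(\EE\bigl[|g(x)|\mathbf 1_{\mathcal A}\bigr]\bigr)^2dx'=o(1)\|g\|_W^2.
\]

{\bf Step 3: reversing the large displacements.} We use a Schur test. By Lemma \ref{lem:geometry}, $W(x')\le Cw_0^{-s}W(x)$. The Cauchy--Schwarz inequality and \eqref{eq:rare} then give
\[
J\le C\int_{\mathcal G}\EE\bigl[w_0^{-s}\,W(x)^2|g(x)|^2\,\mathbf 1_{\mathcal A}\bigr]dy\,dr.
\]
Since $N^\theta\to1$, on $\mathcal G$ we have
\[
dy\,dr\le C\bigl(|r|\Pi(y)\bigr)^{1-\kappa}\,\mm_{k-1}(dy)\,\mm_1(dr).
\]
Substitute $|r|\Pi(y)=\Pi(x)/w_0$ and apply Proposition \ref{prop:reverse}. In the resulting integral $\|x\|\le T$ and $|r|\le T$. Hence $\Pi(x)^\theta\Delta(x)^{2\theta}\le C$, and by \eqref{eq:reverse}
\[
w_0^{\kappa-1-s}\le w_0^{\delta-1}\le T^{1-\delta}|v\cdot x|^{\delta-1}.
\]
With $v\sim\Dir(\theta,\dots,\theta)$ we arrive at
\begin{equation}\label{eq:J}
J\le CT^{1-\delta}\int W(x)^2|g(x)|^2\,\chi(x)\,dx,\qquad \chi(x)=\mathbf 1_{\|x\|\le T}\,\EE\bigl[|v\cdot x|^{\delta-1-k\theta}\mathbf 1_{\mathcal A}\bigr],
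\end{equation}
where $\mathcal A$ is now expressed through $w_0=(v\cdot x)^2/\sum_jv_jx_j^2$.

\medskip
{\bf Step 4: the integral of $\chi$ over a cube.} We claim that for every cube $\square$
\begin{equation}\label{eq:chi}
\int_\square\chi(x)\,dx\le\frac{C\ln N}N.
\end{equation}
Fix $v$ and let $v_i\ge1/k$ be its largest coordinate. For an interval $I$ of length at most $1$, and for any values of the other coordinates of $x$,
\begin{equation}\label{eq:interval}
\int_I|v\cdot x|^{\delta-1-k\theta}dx_i\le C|I|^{\delta/2}.
\end{equation}
Let $n=9+4/\delta$. Each coordinate of $v$ has the $\mathrm{Beta}(\theta,(k-1)\theta)$ distribution, so the event $\max_jv_j<1-N^{-n}$ has probability at most $C\theta\ln N$. By \eqref{eq:interval}, its contribution obeys \eqref{eq:chi}. On the complementary event, for $\|x\|\le T$,
\[
1-w_0=\frac{\sum_jv_jx_j^2-(v\cdot x)^2}{\sum_jv_jx_j^2}\le\frac{\sum_jv_j(x_j-x_i)^2}{v_ix_i^2}\le\frac{2T^2N^{-n}}{x_i^2}.
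\]
Since $2T^2\le N^3$, the event $\mathcal A$ forces $x_i^2\le N^{9-n}$, that is, $|x_i|\le N^{-2/\delta}$. By \eqref{eq:interval}, this part contributes at most $C/N$. This proves \eqref{eq:chi}.

Finally, $T^{1-\delta}\le N^{1-\delta/2}$. Combining \eqref{eq:J}, \eqref{eq:chi}, and \eqref{eq:cubes}, we obtain
\[
J\le CN^{-\delta/2}\ln N\,\|g\|_W^2.
\]
This proves \eqref{eq:absorb} and the theorem.
\end{proof}

\end{document}
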